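\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Euler--Korteweg flows with vorticity]{Algebraic and exponential lifespans for two-dimensional Euler--Korteweg flows with vorticity}
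\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the lifespan of solutions to the two-dimensional Euler--Korteweg equations without assuming that the flow is irrotational. For every capillary coefficient, a perturbation of size $\varepsilon$ of a stable constant state exists for a time of order $\varepsilon^{-2}|\log\varepsilon|^{-3}$, far beyond the turnover time $\varepsilon^{-1}$ of its vortices. For the quantum capillarity the lifespan is at least $\exp(\delta\varepsilon^{-2})$, so that it is exponentially large in the inverse Weber number for any fixed initial flow. The norms carry no weights, and vortex patches are allowed. For the quantum capillarity and the usual pressure laws, we also show that classical solutions of arbitrary size and vorticity can break down only by forming a vacuum.
\end{abstract}

\maketitle

\section{Introduction}

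The motion of an inviscid compressible capillary fluid in the plane is governed by the Euler--Korteweg equations, whose non-dimensional form is
\begin{equation}\label{EK}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0 &\quad t>0,\ x\in\R^2,\\
\rho(\partial_tu+u\cdot\nabla u)+c^2\nabla\{P(\rho)\}
=\kappa\rho\nabla\left\{K(\rho)\Delta\rho+\dfrac12K'(\rho)|\nabla\rho|^2\right\} &\quad t>0,\ x\in\R^2,\\
\rho(0,x)=\rho_0(x),\quad u(0,x)=u_0(x) &\quad x\in\R^2.
\end{cases}
\end{equation}
The density $\rho>0$ and the velocity $u$ tend to $1$ and $0$ at infinity. The pressure $P$ and the capillary coefficient $K>0$ are smooth on $(0,\infty)$, with $P'(1)=K(1)=1$. The parameters $c>0$ and $\kappa>0$ are the inverses of the Mach and Weber numbers. The choice $K(\rho)=1/\rho$ gives the equations of quantum hydrodynamics.

Our aim is to prove long-time existence for \eqref{EK} when the vorticity $\omega=\curl u$ is as large as the rest of the solution.

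We begin with earlier work. Benzoni-Gavage, Danchin and Descombes \cite{BDD07} proved local well-posedness in $\R^d$ for $(\rho_0-1,u_0)\in H^{s+1}\times H^s$, $s>1+d/2$, together with a continuation criterion. Audiard and Haspot \cite{AH17} obtained global solutions for small, localized, irrotational data when $d\ge3$. For irrotational data without localization, B\'ethuel, Danchin and Smets \cite{BDS10} proved algebraic lower bounds on the lifespan in the case that corresponds to the Gross--Pitaevskii equation. Kurabe, Takada and Yoshizawa \cite{KTY26} recently treated irrotational flows for general $K$ and $P$, with explicit dependence on $c$ and $\kappa$. For $d=2$, $c=\kappa=1$ and data of size $\varepsilon$, their bound reads
\begin{equation}\label{KTY}
T\gtrsim\varepsilon^{-\frac{q}{q-1}}\qquad(2<q<\infty).
\end{equation}
Their paper is the starting point of this one.

Much less is known in the presence of vorticity, which does not disperse. The estimates of Benzoni-Gavage and Chiron \cite{BC18} give $T\gtrsim\varepsilon^{-1}$ in every dimension. For $d\ge3$ and localized data, Audiard \cite{Aud21} showed that the lifespan is at least of the order of the inverse of the size of the solenoidal part of $u_0$. See \cite{IL18} for a result of the same kind on the Euler--Maxwell system. All these bounds stop at the turnover time of the vortices. In the plane one may hope for more, since incompressible flows are then global \cite{Wol33,Yud63}. However, the available bounds on their Sobolev norms are doubly exponential in time. Arguments that propagate these norms therefore gain only an iterated logarithm, as in the low Mach number limit of the Euler equations \cite{DH04}.

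We avoid this obstruction by closing all estimates with no derivative of the vorticity. We work with the norm
\begin{equation}\label{defA}
\cA[\rho,u]\coloneqq\|\rho-1\|_{H^3}+\|u\|_{H^1}+\|\dv u\|_{H^1}+\|\curl u\|_{L^\infty},
\end{equation}
and write $\cA(t)=\cA[\rho(t),u(t)]$. A solution of \eqref{EK} on $[0,T]$ is called \emph{strong} if $\inf\rho>0$, $\sup_t\cA(t)<\infty$, and $(\rho-1,u)$ is Lipschitz in time with values in $H^1\times L^2$. Every term of \eqref{EK} then belongs to $L^\infty(0,T;L^2)$. A strong solution is called \emph{classical} if $(\rho-1,u)\in C([0,T];H^{s+1}\times H^s)$ for some $s>2$. The size of the data is measured by
\begin{align*}
\mathcal E_0&\coloneqq\|u_0\|_{L^2}+\|(c^2-\kappa\Delta)^{\frac12}(\rho_0-1)\|_{L^2},\\
\mathcal H_0&\coloneqq\|(c^2-\kappa\Delta)^{\frac32}(\rho_0-1)\|_{L^2}+c\|(c^2-\kappa\Delta)^{\frac12}u_0\|_{L^2}
+\sqrt\kappa\,\|(c^2-\kappa\Delta)^{\frac12}\dv u_0\|_{L^2}+\kappa\|\curl u_0\|_{L^\infty}.
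\end{align*}

Our first result holds for every capillary coefficient.

\begin{thm}\label{T1}
There exist positive constants $\varepsilon_0$ and $\delta$, depending only on $K$ and $P$, with the following property. Let $c,\kappa>0$ and $0<\varepsilon\le\varepsilon_0$, and suppose that $\mathcal H_0\le\varepsilon c^2\sqrt\kappa$. Then \eqref{EK} has a unique strong solution on $[0,T]$, where
\begin{equation}\label{life1}
T=\delta\,\frac{\sqrt\kappa}{c^2}\,\varepsilon^{-2}|\log\varepsilon|^{-3}.
\end{equation}
If $(\rho_0-1,u_0)\in H^{s+1}\times H^s$ for some $s>2$, then $(\rho-1,u)\in C([0,T];H^{s+1}\times H^s)$.
\end{thm}

For the quantum capillarity the lifespan is exponentially long, and only the energy has to be small.

\begin{thm}\label{T2}
Let $K(\rho)=1/\rho$. There exist positive constants $\varepsilon_0$ and $\delta$, depending only on $P$, with the following property. Let $c,\kappa>0$ and $0<\varepsilon\le\varepsilon_0$, and suppose that
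\[
\mathcal E_0\le\varepsilon\sqrt\kappa,\qquad \mathcal H_0\le c^2\sqrt\kappa\,\exp(\delta\varepsilon^{-2}).
\]
Then all the conclusions of Theorem \ref{T1} hold with
\begin{equation}\label{life2}
T=\frac{\sqrt\kappa}{c^2}\exp(\delta\varepsilon^{-2}).
\end{equation}
\end{thm}

The estimate behind Theorem \ref{T2} requires no smallness. It yields a compressible counterpart of Wolibner's theorem \cite{Wol33}.

\begin{thm}\label{T3}
Let $K(\rho)=1/\rho$ and $c,\kappa>0$. Assume that $P'\ge0$ and that $P'$, $P''$, $P'''$ grow at most polynomially as $\rho\to\infty$. Let $(\rho_0-1,u_0)\in H^{s+1}\times H^s$ with $s>2$ and $\inf\rho_0>0$, and let $T^*$ be the maximal existence time of the classical solution. Then either $T^*=\infty$, or
\[
\inf_{[0,T^*)\times\R^2}\rho=0.
\]
\end{thm}

\begin{remk}
For $c=\kappa=1$, the bound \eqref{life1} is larger than \eqref{KTY} for every $q>2$ when $\varepsilon$ is small, although vorticity is now allowed. To compare the dependence on the parameters, fix $(\ell_0,u_0)$ with $\cA[1+\ell_0,u_0]<\infty$ and, in the spirit of \cite{KTY26}, take
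\[
\rho_0=1+\frac{\ell_0}{\max\{c,\sqrt\kappa\}},\qquad c=\kappa^\alpha,\qquad\kappa\to\infty.
\]
Then $\mathcal E_0\lesssim1$ and $\mathcal H_0\lesssim\max\{c^2,\kappa\}$, so Theorems \ref{T1} and \ref{T2} give
\[
T\gtrsim
\begin{cases}
\min\{\kappa^{\frac32-2\alpha},\kappa^{2\alpha-\frac12}\}(\log\kappa)^{-3}&\quad(\text{any }K,\ \frac14<\alpha<\frac34),\\[1mm]
\exp(\delta'\kappa)&\quad(K=1/\rho,\ \alpha\in\R),
\end{cases}
\]
where $\delta'>0$ depends on $P$ and $(\ell_0,u_0)$. The bound of \cite{KTY26} is algebraic, requires $\curl u_0=0$, and diverges for $\frac38<\alpha<\frac34$. To our knowledge, \eqref{life2} is new even for irrotational flows, and well-posedness of \eqref{EK} for vortex patches is new even locally in time. We do not prove that the solutions in Theorems \ref{T1} and \ref{T2} are global, nor that the bounds are optimal.
\end{remk}

Let us describe the proof. Since $\omega/\rho$ is transported, the norms $\|\omega\|_{L^2}$ and $\|\omega\|_{L^\infty}$ are controlled as long as the density is. The difficulty is to estimate three derivatives of $\rho$ with no further information on $\omega$. We differentiate the equations in time rather than in space. As in Howe's theory of vortex sound \cite{How75}, the Bernoulli function then solves an acoustic equation with the rough source $\dv(\rho\omega u^\perp)$. We remove this source by the Helmholtz projection associated with the measure $\rho\,dx$. The key observation, Lemma \ref{L_ac}, is that the resulting system contains no derivative of $\omega$, and that its only term of top order involving $\omega$ does no work. For $c=\kappa=1$ and small solutions, this gives
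\[
\cA(t)^2\lesssim\cA(0)^2+\int_0^t\left(\|\partial_t\rho\|_{L^\infty}\cA^2+\cA^4\right)d\tau.
\]
The norm $\cA$ just fails to control $\|\partial_t\rho\|_{L^\infty}$. We recover it from Strichartz estimates on time intervals depending on the frequency, a device taken from \cite{BC99,BGT04,KT03}. When $K=1/\rho$, a modified energy eliminates $\|\partial_t\rho\|_{L^\infty}$ altogether, and we obtain $\cA(t)\lesssim\cA(0)+(1+t)^{10}$ as long as the density stays bounded above and below. This step follows the approach of \cite{PTV17} to the polynomial bounds for the nonlinear Schr\"odinger equation that originate in \cite{Bou96}. By the logarithmic inequality of Brezis and Gallou\"et \cite{BG80}, a solution of small energy then needs an exponentially long time to approach the vacuum.

Section 2 contains the energy estimates, and Section 3 the space-time estimates. In Section 4 we prove a continuation criterion and the uniqueness of strong solutions, and then the three theorems.

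We use the notation $u^\perp=(-u_2,u_1)$, $\curl u=\partial_1u_2-\partial_2u_1$, $\langle\nabla\rangle=\sqrt{1-\Delta}$ and $\langle N\rangle=\sqrt{1+N^2}$. The orthogonal projection of $L^2$ onto the curl-free fields is $\QQ$, and $\PP=I-\QQ$. For $N\in2^{\mathbb Z}$, $P_N$ is the smooth Littlewood--Paley projection to $|\xi|\sim N$. Integrals without a domain are over $\R^2$, and repeated indices are summed. Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\sim$ depend only on $K$ and $P$.

\section{Energy Estimates}

The substitution
\[
(\rho,u)(t,x)=(\tilde\rho,c\tilde u)\left(\frac{c^2t}{\sqrt\kappa},\frac{cx}{\sqrt\kappa}\right)
\]
transforms \eqref{EK} into the same system with $c=\kappa=1$, and
\begin{equation}\label{scale}
\|\tilde u_0\|_{L^2}+\|\tilde\rho_0-1\|_{H^1}=\frac{\mathcal E_0}{\sqrt\kappa},\qquad
\cA[\tilde\rho_0,\tilde u_0]=\frac{\mathcal H_0}{c^2\sqrt\kappa}.
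\end{equation}
Hence we take $c=\kappa=1$ from now on. With $g(\rho)\coloneqq\int_1^\rho P'(\tau)\tau^{-1}d\tau$, the system becomes
\begin{equation}\label{EK1}
\begin{gathered}
\partial_t\rho+\dv(\rho u)=0,\qquad\partial_tu+\omega u^\perp+\nabla b=0,\\
b\coloneqq\frac12|u|^2+g-K\Delta\rho-\frac12K'|\nabla\rho|^2.
\end{gathered}
\end{equation}
Here and below, $g$, $K$ and their derivatives are evaluated at $\rho$. We call a solution \emph{smooth} if $\inf\rho>0$ and $(\rho-1,u)\in C^1([0,T];H^k)$ for all $k$. Since $(\partial_t+u\cdot\nabla)(\omega/\rho)=0$, classical solutions conserve
\begin{equation}\label{cons}
E\coloneqq\int\left\{\frac12\rho|u|^2+\frac12K|\nabla\rho|^2+G(\rho)\right\}dx,\qquad
\int\frac{\omega^2}{\rho}\,dx,\qquad\left\|\frac\omega\rho\right\|_{L^\infty},
\end{equation}
where $G(\rho)\coloneqq\int_1^\rho g(\tau)\,d\tau$. The Sobolev and Calder\'on--Zygmund inequalities give
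\begin{equation}\label{sob}
\|u\|_{L^\infty}+\|u\|_{W^{1,4}}+\|\QQ u\|_{H^2}+\|\rho-1\|_{W^{1,\infty}}+\|\rho-1\|_{W^{2,4}}\lesssim\cA.
\end{equation}

This section is devoted to two estimates. The first is for general $K$.

\begin{lem}\label{L_E1}
There exists $\eta_0>0$ such that every smooth solution with $\cA\le\eta_0$ on $[0,T]$ satisfies
\begin{equation}\label{E1}
\cA(t)^2\le C_1\left\{\cA(0)^2+\int_0^t\left(\|\partial_t\rho\|_{L^\infty}\cA^2+\cA^4\right)d\tau\right\}\qquad(0\le t\le T),
\end{equation}
with $C_1=C_1(K,P)\ge1$.
\end{lem}

The second concerns large solutions. We assume that, for some $M\ge2$ and all $t\in[0,T]$,
\begin{equation}\label{HM}
\begin{gathered}
M^{-1}\le\rho\le M,\qquad|g'(\rho)|+|g''(\rho)|+|g'''(\rho)|\le M,\\
\|u\|_{L^2}+\|\rho-1\|_{H^1}+\|\omega\|_{L^2}+\|\omega\|_{L^\infty}\le M.
\end{gathered}
\end{equation}
We write $X\lessapprox Y$ if $X\le CM^CY$ with an \emph{absolute} constant $C$, and we put
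\[
A\coloneqq1+\cA,\qquad Z\coloneqq1+\|u\|_{L^4}+\|\nabla\rho\|_{L^4}.
\]

\begin{lem}\label{L_E2}
Let $K=1/\rho$. Every smooth solution obeying \eqref{HM} satisfies
\begin{equation}\label{E2}
A(t)^2\lessapprox A(0)^2+\int_0^tZA^{\frac74}\,d\tau\qquad(0\le t\le T).
\end{equation}
\end{lem}

\subsection{Auxiliary Lemmas}

Let $\QQ_\rho$ be the projection onto the curl-free fields which is orthogonal in $L^2(\rho\,dx)$. Thus $\QQ_\rho F$ is the unique curl-free field in $L^2$ with $\dv\{\rho(F-\QQ_\rho F)\}=0$.

\begin{lem}\label{L_proj}
Let $\rho-1\in H^3$ and $M^{-1}\le\rho\le M$. For $F\in L^{\frac65}\cap L^4$ there is a unique $\varphi\in L^3$ with $\nabla\varphi=\QQ_\rho F$, and
\begin{gather*}
\|\nabla\varphi\|_{L^2}\lessapprox\|F\|_{L^2},\qquad
\|\nabla\varphi\|_{L^4}\lessapprox\|F\|_{L^4}+\|\nabla\rho\|_{L^4}\|F\|_{L^2},\\
\|\varphi\|_{L^3}\lessapprox\|F\|_{L^{6/5}}+\|\rho-1\|_{L^3}\|F\|_{L^2}.
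\end{gather*}
\end{lem}

\begin{proof}
The $L^2$ bound follows from orthogonality. Put $X=F-\QQ_\rho F$, so that $\QQ_\rho F=\QQ F-\QQ X$. Since $\dv X=-\rho^{-1}\nabla\rho\cdot X$, the Hardy--Littlewood--Sobolev inequality gives
\[
\|\QQ X\|_{L^4}\lesssim\|\dv X\|_{L^{4/3}}\lessapprox\|\nabla\rho\|_{L^4}\|F\|_{L^2}.
\]
We also have $\QQ X=\QQ\{(1-\rho)X\}$, and hence $\|\QQ X\|_{L^{6/5}}\lessapprox\|\rho-1\|_{L^3}\|F\|_{L^2}$. The embedding $\dot W^{1,6/5}\hookrightarrow L^3$ provides $\varphi$ and the last bound.
\end{proof}

We use the inequality of \cite{BG80} in the following form, obtained by splitting $\int|\widehat f|\,d\xi$ at $|\xi|=R$.

\begin{lem}\label{L_BG}
For $f\in H^2(\R^2)$ and $R\ge2$,
\[
\|f\|_{L^\infty}\lesssim\sqrt{\log R}\,\|f\|_{H^1}+R^{-1}\|f\|_{H^2}.
\]
\end{lem}

\subsection{An Acoustic System}

Let $(\rho,u)$ be a smooth solution. By Lemma \ref{L_proj} we may define $\pi\in L^3$ by
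\[
\nabla\pi=-\QQ_\rho(\omega u^\perp).
\]
We then set
\[
\sigma\coloneqq\partial_t\rho,\qquad\beta\coloneqq b-\pi,\qquad
y\coloneqq-\omega u^\perp-\nabla\pi,\qquad h\coloneqq-(\partial_t+u\cdot\nabla)\pi,
\]
so that
\begin{equation}\label{hodge}
\partial_tu=y-\nabla\beta,\qquad\dv(\rho y)=0.
\end{equation}
Differentiating the second relation gives $\nabla\partial_t\pi=\QQ_\rho\{\sigma y/\rho-\partial_t(\omega u^\perp)\}$. By Lemma \ref{L_proj} and elliptic regularity, $\pi$, $\partial_t\pi$, $\beta$ and $h$ therefore belong to $L^3$, with gradients in every $H^k$. This justifies the computations below.

The time derivative of $g-K\Delta\rho-\frac12K'|\nabla\rho|^2$ equals $L\sigma$, where $L$ is the symmetric operator
\[
L\coloneqq-\dv(K\nabla\,\cdot\,)+g'-K'\Delta\rho-\frac12K''|\nabla\rho|^2.
\]

\begin{lem}\label{L_ac}
The pair $(\sigma,\beta)$ solves
\begin{equation}\label{ac}
\partial_t\sigma=\dv(\rho\nabla\beta-\sigma u),\qquad\partial_t\beta+u\cdot\nabla\beta=L\sigma+h,
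\end{equation}
and the source $h$ satisfies
\begin{equation}\label{gradh}
\nabla h=\QQ_\rho\left\{2y\cdot\nabla u-\omega(\nabla\beta)^\perp\right\}.
\end{equation}
Consequently,
\begin{equation}\label{work}
\mathcal W\coloneqq\int(\rho\nabla\beta-\sigma u)\cdot\nabla h\,dx
=\int\left\{2\rho\nabla\beta\cdot(y\cdot\nabla u)-\sigma u\cdot\nabla h\right\}dx.
\end{equation}
\end{lem}

\begin{proof}
The first equation in \eqref{ac} is the time derivative of the continuity equation, combined with \eqref{hodge}. For the second, note that $\partial_tb=u\cdot\partial_tu+L\sigma$ and that $u\cdot\partial_tu=-u\cdot\nabla b$ by \eqref{EK1}.

Since $u\cdot\nabla\pi=-u\cdot y$ and $\partial_t\omega=\curl y$, we have
\[
\nabla h=\partial_ty+(\curl y)u^\perp+\omega\,\partial_tu^\perp+\nabla(u\cdot y).
\]
We insert \eqref{hodge} and the identity
\[
\nabla(u\cdot y)=u\cdot\nabla y+y\cdot\nabla u-(\curl y)u^\perp-\omega y^\perp.
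\]
The terms containing $\curl y$ cancel, and we are left with
\[
\nabla h=X+2y\cdot\nabla u-\omega(\nabla\beta)^\perp,\qquad X\coloneqq\partial_ty+u\cdot\nabla y-y\cdot\nabla u.
\]
By the continuity equation and $\dv(\rho y)=0$,
\[
\rho X_k=\partial_t(\rho y_k)+\partial_j\{\rho(u_jy_k-y_ju_k)\}.
\]
The tensor in braces is antisymmetric, so $\dv(\rho X)=0$. Thus $\QQ_\rho X=0$, and \eqref{gradh} follows. Finally, $\QQ_\rho$ is self-adjoint in $L^2(\rho\,dx)$ and fixes $\nabla\beta$, while $\nabla\beta\cdot(\nabla\beta)^\perp=0$. This proves \eqref{work}.
\end{proof}

\subsection{Proof of Lemma \ref{L_E1}}

We use the natural energy of \eqref{ac}, including the contribution of the transport terms.

\begin{proof}[Proof of Lemma \ref{L_E1}]
Take $\eta_0\le1$ so small that $\frac12\le\rho\le\frac32$ and $g'(\rho)\ge\frac12$. Define
\[
\cF_1\coloneqq\int\left\{\frac12\rho|\nabla\beta|^2+\frac12\sigma L\sigma-\sigma u\cdot\nabla\beta\right\}dx.
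\]
An integration by parts shows that
\begin{equation}\label{Lform}
\int\sigma L\sigma\,dx=\int\left\{K|\nabla\sigma|^2+2K'\sigma\nabla\rho\cdot\nabla\sigma+\Big(g'+\frac12K''|\nabla\rho|^2\Big)\sigma^2\right\}dx.
\end{equation}
By \eqref{sob} and Lemma \ref{L_proj},
\begin{equation}\label{ysmall}
\|\nabla\pi\|_{L^2}+\|y\|_{L^2}+\|y\|_{L^4}\lesssim\cA^2.
\end{equation}
Writing $\sigma=-\rho\dv u-u\cdot\nabla\rho$ and $\nabla\beta=\nabla b-\nabla\pi$, we also find
\[
\|\sigma+\dv u\|_{H^1}+\|\nabla\beta-\nabla(1-\Delta)\rho\|_{L^2}\lesssim\cA^2.
\]
Hence $2\cF_1=\|\nabla(1-\Delta)\rho\|_{L^2}^2+\|\dv u\|_{H^1}^2+O(\cA^3)$. For small $\eta_0$ it follows that
\begin{equation}\label{equiv1}
\cA^2\sim\cF_1+E+\int\frac{\omega^2}\rho\,dx+\left\|\frac\omega\rho\right\|_{L^\infty}^2.
\end{equation}

When we differentiate $\cF_1$, the terms containing $\partial_t\sigma$ and $\partial_t\beta$ are
\[
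\int\left\{(\rho\nabla\beta-\sigma u)\cdot\nabla\partial_t\beta+(L\sigma-u\cdot\nabla\beta)\partial_t\sigma\right\}dx,
\]
and this equals $\mathcal W$ by \eqref{ac}. The other terms come from the coefficients. Using \eqref{hodge} and \eqref{Lform}, we obtain
\begin{align*}
\frac{d\cF_1}{dt}=\mathcal W+\int\bigg\{&\frac32\sigma\left(|\nabla\beta|^2+K'|\nabla\sigma|^2\right)-\sigma y\cdot\nabla\beta\\
&+\frac32K''\sigma^2\nabla\rho\cdot\nabla\sigma+\frac12\Big(g''+\frac12K'''|\nabla\rho|^2\Big)\sigma^3\bigg\}dx.
\end{align*}
The integral is $O(\|\sigma\|_{L^\infty}\cA^2)$. By \eqref{gradh} and \eqref{ysmall} we have $\|\nabla h\|_{L^2}\lesssim\cA^2$, so \eqref{work} gives
\[
|\mathcal W|\lesssim\|\nabla\beta\|_{L^2}\|y\|_{L^4}\|\nabla u\|_{L^4}+\|\sigma\|_{L^2}\|u\|_{L^\infty}\|\nabla h\|_{L^2}\lesssim\cA^4.
\]
The last three terms in \eqref{equiv1} are conserved, and \eqref{E1} follows.
\end{proof}

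\subsection{Proof of Lemma \ref{L_E2}}

Let $K=1/\rho$ and $r\coloneqq\sqrt\rho$, so that $b=\frac12|u|^2+g-2\Delta r/r$. The Madelung transform is not available when $\omega\ne0$. We replace it by the covariant derivatives
\[
D\coloneqq\nabla+\frac i2u,\qquad D_0\coloneqq\partial_t-\frac i2b,\qquad
D^2\coloneqq D\cdot D=\Delta+iu\cdot\nabla+\frac i2\dv u-\frac14|u|^2.
\]
The system \eqref{EK1} then reads
\begin{equation}\label{cov}
\mathcal Sr=0,\qquad[D_0,D]=-\frac i2\omega u^\perp,\qquad\text{where }\mathcal S\coloneqq iD_0+D^2-\frac12g.
\end{equation}
This has the form of the Chern--Simons--Schr\"odinger system (see \cite{BBS95}), with the transported function $\omega/\rho$ in place of the coupling constant.

We also need the Coulomb gauge. Let $v\coloneqq\PP u$, and define $\pi_1\in L^3$ by $\nabla\pi_1=\QQ(\omega u^\perp)$. Choose $\theta_0$ with $\nabla\theta_0=\QQ u_0$, and set
\[
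\theta\coloneqq\theta_0-\int_0^t(b+\pi_1)\,d\tau,\qquad\psi\coloneqq e^{i\theta/2}r.
\]
Then $\nabla\theta=\QQ u$ by \eqref{EK1}. It follows that $u=v+2\Im(\nabla\psi/\psi)$, and that
\begin{align}
e^{i\theta/2}D^2r&=\Delta\psi+iv\cdot\nabla\psi-\frac14|v|^2\psi,\label{gauge}\\
i\partial_t\psi+\Delta\psi&=-iv\cdot\nabla\psi+\Big(\frac14|v|^2+\frac12g+\frac12\pi_1\Big)\psi.\label{psi}
\end{align}
By \eqref{HM}, the Calder\'on--Zygmund inequality and Lemma \ref{L_proj} with constant weight,
\begin{equation}\label{vb}
\|v\|_{H^1}+\|v\|_{W^{1,4}}+\|v\|_{L^\infty}+\|g\|_{H^1}+\|\pi_1\|_{L^3}+\|\nabla\pi_1\|_{L^2}+\|\nabla\psi\|_{L^2}\lessapprox1,
\qquad Z\lessapprox1+\|\nabla\psi\|_{L^4}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L_E2}]
\emph{Step 1: upper bounds.} The function $f=(\nabla\rho,\QQ u)$ satisfies $\|f\|_{L^2}\lessapprox1$ and $\|f\|_{H^2}\lessapprox A$. The Gagliardo--Nirenberg inequality gives $\|\nabla f\|_{L^p}+\|f\|_{L^{2p}}^2\lessapprox A^{1-1/p}$ for $2\le p\le4$. Together with \eqref{vb}, this yields
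\begin{equation}\label{GN}
Z\lessapprox A^{\frac14},\qquad
\left\||\nabla u|+|\nabla^2\rho|+|\nabla^2\psi|+|u|^2+|\nabla\rho|^2\right\|_{L^p}\lessapprox A^{\frac34}\quad(2\le p\le4).
\end{equation}
Put $V\coloneqq g-\pi$. By Lemma \ref{L_proj} and the inequality $\|V\|_{L^4}^4\lesssim\|V\|_{L^3}^3\|\nabla V\|_{L^2}$,
\begin{equation}\label{Vb}
\|V\|_{L^3}+\|V\|_{L^4}+\|\nabla V\|_{L^2}+\|y\|_{L^2}\lessapprox1,\qquad
\|\nabla\pi\|_{L^4}+\|\nabla V\|_{L^4}+\|y\|_{L^4}\lessapprox Z.
\end{equation}
From the formulas
\[
\sigma=-\rho\dv u-u\cdot\nabla\rho,\qquad\beta=-\frac{\Delta\rho}\rho+\frac{|\nabla\rho|^2}{2\rho^2}+\frac12|u|^2+V
\]
we then obtain
\begin{gather}
\|\sigma\|_{L^2\cap L^4}+\|\beta\|_{L^3\cap L^4}\lessapprox A^{\frac34},\label{sb0}\\
\|\nabla\sigma+\rho\nabla\dv u\|_{L^2}+\|\nabla\beta+\rho^{-1}\nabla\Delta\rho\|_{L^2}\lessapprox ZA^{\frac34}.\label{sb1}
\end{gather}
In particular $\|\nabla\sigma\|_{L^2}+\|\nabla\beta\|_{L^2}\lessapprox A$. Up to a constant, the field in braces in \eqref{gradh} is bounded in $L^2$ by $\|y\|_{L^4}\|\nabla u\|_{L^4}+\|\omega\|_{L^\infty}\|\nabla\beta\|_{L^2}$, and in $L^{6/5}$ by $\|y\|_{L^2}\|\nabla u\|_{L^3}+\|\omega\|_{L^3}\|\nabla\beta\|_{L^2}$. Hence Lemma \ref{L_proj} gives
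\begin{equation}\label{hb}
\|h\|_{L^3}+\|\nabla h\|_{L^2}\lessapprox A.
\end{equation}

\emph{Step 2: the modified energy.} Set
\begin{equation}\label{Phi}
\Phi\coloneqq\beta r+2i\partial_tr=\Big(\beta+i\frac\sigma\rho\Big)r=-2D^2r+Vr,
\end{equation}
where the last equality is $\mathcal Sr=0$. Define
\[
\cF_2\coloneqq\frac12\int\left\{|D\Phi|^2+g'\sigma^2-V|\Phi|^2\right\}dx.
\]
We have $|Dr|\lessapprox|u|+|\nabla\rho|$ and
\begin{equation}\label{DPhi}
D\Phi=r\nabla\Big(\beta+i\frac\sigma\rho\Big)+\frac\Phi rDr.
\end{equation}
Also, $A\lessapprox1+\|\nabla\Delta\rho\|_{L^2}+\|\nabla\dv u\|_{L^2}$ by \eqref{HM} and interpolation. Therefore \eqref{sb0} and \eqref{sb1} imply
\begin{equation}\label{two}
\|\Phi\|_{L^3\cap L^4}\lessapprox A^{\frac34},\qquad\|D\Phi\|_{L^2}\lessapprox A\lessapprox\|D\Phi\|_{L^2}+ZA^{\frac34}.
\end{equation}
To control $Z$ by $D\Phi$, we integrate by parts and use \eqref{Phi} and \eqref{Vb}:
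\[
\|D^2r\|_{L^2}^2\le\frac12\|D(\Phi-Vr)\|_{L^2}\|Dr\|_{L^2}\lessapprox\|D\Phi\|_{L^2}+Z.
\]
By \eqref{gauge}, \eqref{vb} and the Gagliardo--Nirenberg inequality,
\[
Z^4\lessapprox1+\|\nabla\psi\|_{L^2}^2\|\Delta\psi\|_{L^2}^2\lessapprox1+\|D^2r\|_{L^2}^2\lessapprox\|D\Phi\|_{L^2}+Z.
\]
Young's inequality gives first $Z^4\lessapprox1+\|D\Phi\|_{L^2}$ and then, by \eqref{two}, $A\lessapprox1+\|D\Phi\|_{L^2}$. The last two terms of $\cF_2$ are $\lessapprox\|\sigma\|_{L^2}^2+\|V\|_{L^3}\|\Phi\|_{L^3}^2\lessapprox A^{3/2}$ in modulus. We conclude that
\begin{equation}\label{equiv2}
|\cF_2|\lessapprox A^2\lessapprox1+|\cF_2|.
\end{equation}

\emph{Step 3: the equation for $\Phi$.} We differentiate $\mathcal Sr=0$ in time and use $\partial_tb-u\cdot\partial_tu=L\sigma$. This gives
\[
\mathcal S(2i\partial_tr)=-ir(L\sigma-g'\sigma)+r^{-1}\dv(\rho\,\partial_tu).
\]
The Leibniz rule, $\mathcal Sr=0$ and \eqref{ac} give
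\[
\mathcal S(\beta r)=ir\,\partial_t\beta+2\nabla\beta\cdot Dr+r\Delta\beta=ir(L\sigma+h)+r^{-1}\dv(\rho\nabla\beta).
\]
When we add these identities, the divergences cancel by \eqref{hodge}. Thus
\begin{equation}\label{eqPhi}
D_0\Phi=iD^2\Phi-\frac i2g\Phi+kr,\qquad k\coloneqq g'\sigma+h=\partial_tV-u\cdot\nabla\pi.
\end{equation}

\emph{Step 4: the derivative of $\cF_2$.} Put $J\coloneqq\Im(\overline\Phi D\Phi)$. From \eqref{eqPhi} and the commutator in \eqref{cov}, we obtain
\begin{gather}
\partial_t|\Phi|^2=-2\dv J+2k\rho\beta,\label{mass}\\
\frac12\frac d{dt}\|D\Phi\|_{L^2}^2=-\frac12\int(\omega u^\perp+\nabla g)\cdot J\,dx+\Re\int D(kr)\cdot\overline{D\Phi}\,dx.\label{kin}
\end{gather}
To compute the last integral, write $D(kr)=r\nabla k+kDr$. By \eqref{DPhi} and \eqref{Phi},
\begin{gather*}
r\Re D\Phi=\rho\nabla\beta+\Re(\Phi Dr)=\rho\nabla\beta-\sigma u+\Re(\overline\Phi Dr),\\
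\Re(Dr\cdot\overline{D\Phi})=\dv\Re(\overline\Phi Dr)-\Re(\overline\Phi D^2r)
=\dv\Re(\overline\Phi Dr)+\frac12|\Phi|^2-\frac12V\rho\beta.
\end{gather*}
The terms containing $\Re(\overline\Phi Dr)$ add up to the divergence of the integrable field $k\Re(\overline\Phi Dr)$. Therefore
\[
\Re\int D(kr)\cdot\overline{D\Phi}\,dx=\int(\rho\nabla\beta-\sigma u)\cdot\nabla k\,dx+\frac12\int k|\Phi|^2dx-\frac12\int kV\rho\beta\,dx.
\]
In the first integral on the right we use $k=g'\sigma+h$ and \eqref{ac}. In the second we use $k=\partial_tV-u\cdot\nabla\pi$ and \eqref{mass}. The results are
\begin{align*}
\int(\rho\nabla\beta-\sigma u)\cdot\nabla k\,dx&=\mathcal W-\frac12\frac d{dt}\int g'\sigma^2dx+\frac12\int g''\sigma^3dx,\\
\frac12\int k|\Phi|^2dx&=\frac12\frac d{dt}\int V|\Phi|^2dx-\int\left\{\nabla V\cdot J+kV\rho\beta+\frac12(u\cdot\nabla\pi)|\Phi|^2\right\}dx.
\end{align*}
Substituting into \eqref{kin}, we arrive at
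\begin{equation}\label{dF2}
\frac{d\cF_2}{dt}=\mathcal W-\frac12\int\left\{(\omega u^\perp+\nabla g+2\nabla V)\cdot J+(u\cdot\nabla\pi)|\Phi|^2+3kV\rho\beta-g''\sigma^3\right\}dx.
\end{equation}
By \eqref{work}, Step 1 and \eqref{two}, we have
\begin{align*}
|\mathcal W|&\lessapprox\|\nabla\beta\|_{L^2}\|y\|_{L^4}\|\nabla u\|_{L^4}+\|\sigma\|_{L^4}\|u\|_{L^4}\|\nabla h\|_{L^2}\lessapprox ZA^{\frac74},\\
\int|\omega u^\perp+\nabla g+2\nabla V||J|\,dx&\lessapprox Z\|\Phi\|_{L^4}\|D\Phi\|_{L^2}\lessapprox ZA^{\frac74},\\
\int|u\cdot\nabla\pi||\Phi|^2dx&\lessapprox Z^2A^{\frac32}\lessapprox ZA^{\frac74},\\
\int|kV\rho\beta|\,dx&\lessapprox\|k\|_{L^3}\|V\|_{L^3}\|\beta\|_{L^3}\lessapprox A^{\frac74}.
\end{align*}
In the last term of \eqref{dF2} we write one factor $\sigma$ as $-\dv(\rho u)$ and integrate by parts:
\[
\left|\int g''\sigma^3dx\right|=\left|\int\rho u\cdot\nabla(g''\sigma^2)\,dx\right|
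\lessapprox Z\|\sigma\|_{L^4}\|\nabla\sigma\|_{L^2}+Z^2\|\sigma\|_{L^4}^2\lessapprox ZA^{\frac74}.
\]
Thus $|d\cF_2/dt|\lessapprox ZA^{7/4}$, and \eqref{E2} follows from \eqref{equiv2}.
\end{proof}

\section{Space-Time Estimates}

We now estimate the quantities $\|\partial_t\rho\|_{L^\infty}$ and $Z$ that appear in \eqref{E1} and \eqref{E2}. With $n\coloneqq\rho-1$ and $m\coloneqq\rho u$, the conservative form of \eqref{EK1} is
\begin{equation}\label{consform}
\partial_tn+\dv m=0,\qquad\partial_tm+\nabla(1-\Delta)n=\dv(\mathcal K-m\otimes u),
\end{equation}
where
\[
\mathcal K\coloneqq\left\{n-P(\rho)+P(1)+(\rho K-1)\Delta\rho+\frac12(K+\rho K')|\nabla\rho|^2\right\}I-K\nabla\rho\otimes\nabla\rho.
\]
The pressure generated by the vortices does not disperse, so we subtract it in the definition of the dispersive unknown $z$:
\begin{equation}\label{defz}
p_*\coloneqq-\Delta^{-1}\dv\dv(\PP m\otimes\PP m),\qquad
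z\coloneqq\langle\nabla\rangle n-\langle\nabla\rangle^{-1}p_*+i|\nabla|^{-1}\dv m.
\end{equation}
We put
\[
B(t)\coloneqq\sum_{N\in2^{\mathbb Z}}\langle N\rangle\|P_Nz(t)\|_{L^\infty},\qquad\cB(T)\coloneqq\int_0^TB(t)\,dt.
\]
Since $\partial_t\rho=-|\nabla|\Im z$, we have $\|\partial_t\rho\|_{L^\infty}\lesssim B$.

The first lemma improves on the Sobolev embedding over bounded time intervals.

\begin{lem}\label{L_S1}
Let $(\rho,u)$ be a classical solution on an interval $I$ with $|I|\le1$, and suppose that $\cA\le M$ and $\rho\ge M^{-1}$ on $I$. Then
\[
\int_I\left(\|\partial_t\rho\|_{C^{1/10}}+\|\Delta\rho\|_{C^{1/10}}\right)dt\le C(M,K,P).
\]
\end{lem}

The second is the long-time estimate needed for Theorem \ref{T1}.

\begin{lem}\label{L_S2}
There exists $\eta_1>0$ such that the following holds for $0<\eta\le\eta_1$ and $0<T\le\eta^{-2}$. If a smooth solution satisfies $\cA\le\eta$ on $[0,T]$ and $\cB(T)\le1$, then
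\[
\cB(T)\lesssim\eta T^{\frac12}|\log\eta|^{\frac32}+\eta.
\]
\end{lem}

The third improves the bound $Z\lessapprox A^{1/4}$ on average in time.

\begin{lem}\label{L_S3}
Under the assumptions of Lemma \ref{L_E2}, for every interval $I\subset[0,T]$ with $|I|\le1$,
\[
\int_IZ\,dt\lessapprox\sup_IA^{\frac3{20}}.
\]
\end{lem}

\subsection{Linear Estimates}

We use the classical Strichartz estimate in the plane (see \cite{KT98}). For a constant $a_0>0$ and an interval $I'$ containing $t_0$,
\begin{equation}\label{Str4}
\|f\|_{L^4(I'\times\R^2)}\le Ca_0^{-\frac14}\left(\|f(t_0)\|_{L^2}+\|(\partial_t-ia_0\Delta)f\|_{L^1(I';L^2)}\right).
\end{equation}
Next, let $H\coloneqq|\nabla|\langle\nabla\rangle$. In two dimensions, the kernel of $e^{itH}$ smoothly localized to $|\xi|\sim N$ is bounded by $C|t|^{-1}$, uniformly in $N$; see \cite[Theorem 2.2]{GNT06} and \cite[Lemma 3.2]{KTY26}. It is also bounded by $CN^2$. The $TT^*$ argument and Young's inequality in time therefore give
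\begin{equation}\label{Str2}
\|e^{itH}P_Nf\|_{L^2(0,T;L^\infty)}^2\lesssim\|P_Nf\|_{L^2}^2\int_{-T}^T\min\{N^2,|t|^{-1}\}\,dt\lesssim\log(2+N^2T)\|P_Nf\|_{L^2}^2.
\end{equation}

\subsection{Proof of Lemma \ref{L_S1}}

We derive a Schr\"odinger equation with a variable coefficient and freeze this coefficient on small space-time boxes.

\begin{proof}[Proof of Lemma \ref{L_S1}]
In this proof the constants may also depend on $M$. Put
\[
a\coloneqq\sqrt{\rho K(\rho)},\qquad\sigma=\partial_t\rho=-\dv m,\qquad\zeta\coloneqq\sigma+ia\Delta\rho.
\]
By \eqref{sob}, $\|\zeta\|_{H^1}\lesssim1$. Moreover
\[
\dv\dv(m\otimes u)=u\cdot\nabla\dv m+m\cdot\nabla\dv u+\dv m\dv u+\partial_km_j\,\partial_ju_k
\]
is bounded in $L^2$. The tensor $\mathcal K-(a^2-1)(\Delta\rho)I$ involves only $\rho$ and $\nabla\rho$, and is bounded in $H^2$. Taking the divergence of the second equation in \eqref{consform}, we see that $\partial_t\sigma+\Delta(a^2\Delta\rho)$ is bounded in $L^2$. The same is true of
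\[
\Delta(a^2\Delta\rho)-a\Delta(a\Delta\rho)=2\nabla a\cdot\nabla(a\Delta\rho)+a\,\Delta a\,\Delta\rho
\quad\text{and}\quad
\partial_t(a\Delta\rho)-a\Delta\sigma=a'(\rho)\sigma\Delta\rho.
\]
Hence $\|\partial_t\zeta-ia\Delta\zeta\|_{L^2}\lesssim1$.

Let $N\ge1$ and $\zeta_N=P_N\zeta$. The Friedrichs commutator estimate $\|[P_N,a]\nabla f\|_{L^2}\lesssim\|\nabla a\|_{L^\infty}\|f\|_{L^2}$ gives
\[
\partial_t\zeta_N-ia\Delta\zeta_N=F_N,\qquad\|F_N\|_{L^2}\lesssim1,\qquad\|\zeta_N\|_{L^2}\lesssim N^{-1}.
\]
Since $\rho-1$ is Lipschitz in time with values in $H^1$ and bounded in $H^3$, it is $\frac12$-H\"older with values in $H^2\subset L^\infty$. Thus
\[
a\sim1,\qquad|a(t,x)-a(t',x')|\lesssim|t-t'|^{\frac12}+|x-x'|.
\]

Let $I'\subset I$ be an interval of length at most $N^{-3/2}$, and let $t_0\in I'$. Take a smooth partition of unity $\{\chi_j\}$ at scale $N^{-1/2}$ with bounded overlap. Choose $x_j\in\operatorname{supp}\chi_j$ and put $a_j=a(t_0,x_j)$. For each fixed $j$,
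\[
(\partial_t-ia_j\Delta)(\chi_j\zeta_N)=G_j\coloneqq\chi_jF_N+i(a-a_j)\chi_j\Delta\zeta_N-ia_j[\Delta,\chi_j]\zeta_N.
\]
On $I'\times\operatorname{supp}\chi_j$ we have $|a-a_j|\lesssim N^{-1/2}$. Therefore $(\sum_j\|G_j(t)\|_{L^2}^2)^{1/2}\lesssim N^{1/2}$ for $t\in I'$. By \eqref{Str4} and the Minkowski inequality,
\[
\|\zeta_N\|_{L^4(I'\times\R^2)}\lesssim\Big(\sum_j\|\chi_j\zeta_N\|_{L^4(I'\times\R^2)}^2\Big)^{\frac12}\lesssim N^{-1}+N^{-\frac32}N^{\frac12}\lesssim N^{-1}.
\]
We sum the fourth powers over $O(N^{3/2})$ such intervals and apply the Bernstein inequality:
\[
\|\zeta_N\|_{L^4(I;L^\infty)}\lesssim N^{\frac12}N^{\frac38}N^{-1}=N^{-\frac18}.
\]
The frequencies $N<1$ are controlled by $\|\zeta\|_{L^2}$, so $\zeta$ is bounded in $L^4(I;C^{1/10})$. Since $1/a$ is bounded and Lipschitz in $x$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{L_S2}}

Following Lighthill \cite{Lig52}, we regard \eqref{consform} as a linear system forced by the divergence of a stress tensor.

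\begin{proof}[Proof of Lemma \ref{L_S2}]
Take $\eta_1\le\frac12$ so small that $\frac12\le\rho\le\frac32$. Put
\[
\mathcal R\coloneqq\mathcal K-m\otimes u+\PP m\otimes\PP m
=\mathcal K+\frac n\rho\,m\otimes m-\QQ m\otimes m-\PP m\otimes\QQ m.
\]
From \eqref{consform} and \eqref{defz},
\begin{equation}\label{eqz}
\partial_tz-iHz=F\coloneqq-\langle\nabla\rangle^{-1}\partial_tp_*+i|\nabla|^{-1}\dv\dv\mathcal R.
\end{equation}
By \eqref{sob}, the fields $m$ and $\PP m$ are $O(\eta)$ in $H^1\cap W^{1,4}\subset L^\infty$. Hence
\[
\|p_*\|_{H^1}+\|p_*\|_{W^{1,4}}\lesssim\eta^2,\qquad\|z\|_{H^2}\lesssim\eta.
\]
The field $\partial_t\PP m=\PP\dv(\mathcal K-m\otimes u)$ has no linear part and is $O(\eta^2)$ in $L^2$. Therefore
\[
\|\partial_tp_*\|_{L^2}\lesssim\|\PP m\|_{L^\infty}\|\partial_t\PP m\|_{L^2}\lesssim\eta^3.
\]
Since $n=\langle\nabla\rangle^{-1}\Re z+\langle\nabla\rangle^{-2}p_*$ and $\QQ m=-\nabla|\nabla|^{-1}\Im z$, we also have
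\[
\|\nabla\mathcal R\|_{L^2}\lesssim\eta\left(\|n\|_{W^{1,\infty}}+\|\QQ m\|_{W^{1,\infty}}\right)\lesssim\eta B+\eta^3.
\]
The assumptions of the lemma now give
\[
\|F\|_{L^1(0,T;L^2)}\lesssim\eta\cB(T)+\eta^3T\lesssim\eta.
\]

Fix $N\in[\eta,\eta^{-30}]$. Divide $[0,T]$ into $O(\langle N\rangle^2)$ intervals $I'$ on which $\|F\|_{L^1(I';L^2)}\le\eta\langle N\rangle^{-2}$. At the left endpoint of each of them, $\|P_Nz\|_{L^2}\lesssim\eta\langle N\rangle^{-2}$. The Duhamel formula for \eqref{eqz} and \eqref{Str2} give
\[
\|P_Nz\|_{L^2(I';L^\infty)}\lesssim\eta|\log\eta|^{\frac12}\langle N\rangle^{-2}.
\]
Summing the squares over $I'$ and using the Cauchy--Schwarz inequality in time, we get
\[
\langle N\rangle\|P_Nz\|_{L^1(0,T;L^\infty)}\lesssim\eta T^{\frac12}|\log\eta|^{\frac12}.
\]
There are $O(|\log\eta|)$ such values of $N$.

By the Bernstein inequality, the frequencies $N<\eta$ contribute at most $C\eta^2T\le C\eta T^{1/2}$ to $\cB(T)$. For $N>\eta^{-30}$, \eqref{defz} shows that
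\[
N\|P_Nz\|_{L^\infty}\lesssim N^{-\frac1{10}}\left(\|\Delta\rho\|_{C^{1/10}}+\|\partial_t\rho\|_{C^{1/10}}+\|p_*\|_{W^{1,4}}\right).
\]
By Lemma \ref{L_S1} with $M=2$, these frequencies contribute at most $C\eta^3(1+T)\lesssim\eta$. Adding the three contributions proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{L_S3}}

Here we use \eqref{psi}, whose right-hand side is controlled by \eqref{HM} alone.

\begin{proof}[Proof of Lemma \ref{L_S3}]
Let $N\ge1$. By \eqref{vb}, every term on the right of \eqref{psi} other than $\pi_1\psi$ is $\lessapprox1$ in $L^2$. Split $\pi_1=\pi_1^{\mathrm{lo}}+\pi_1^{\mathrm{hi}}$ smoothly at frequency $1$. Then $\pi_1^{\mathrm{hi}}$ and $\nabla\pi_1^{\mathrm{lo}}$ are $\lessapprox1$ in $L^2$, and $\pi_1^{\mathrm{lo}}$ is $\lessapprox1$ in $L^\infty$. Hence
\[
\|P_N(\pi_1\psi)\|_{L^2}\lesssim\|\pi_1^{\mathrm{hi}}\psi\|_{L^2}+\|\nabla(\pi_1^{\mathrm{lo}}\psi)\|_{L^2}\lessapprox1.
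\]
Thus $\|(i\partial_t+\Delta)P_N\psi\|_{L^2}\lessapprox1$, while $\|P_N\psi\|_{L^2}\lessapprox N^{-1}$.

On an interval $I'\subset I$ of length at most $N^{-1}$, \eqref{Str4} gives $\|P_N\nabla\psi\|_{L^4(I'\times\R^2)}\lessapprox1$. We sum over $O(N)$ such intervals, and we also use the bound on $\nabla^2\psi$ in \eqref{GN}. With $A_I=\sup_IA$, this gives
\[
\|P_N\nabla\psi\|_{L^4(I\times\R^2)}\lessapprox\min\left\{N^{\frac14},\,N^{-1}A_I^{\frac34}\right\}.
\]
The two bounds agree at $N=A_I^{3/5}$, so the sum over $N\ge1$ is $\lessapprox A_I^{3/20}$. The frequencies $N<1$ are controlled by $\|\nabla\psi\|_{L^2}$. The last inequality in \eqref{vb} completes the proof.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Continuation and Uniqueness}

We recall the local theory of \cite{BDD07}, specialized to the plane and to perturbations of a constant state.

\begin{lem}[\cite{BDD07}]\label{L_loc}
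Let $s>2$, $(\rho_0-1,u_0)\in H^{s+1}\times H^s$ and $\inf\rho_0>0$. Then \eqref{EK1} has a unique maximal solution with positive density and
\[
(\rho-1,u)\in C([0,T^*);H^{s+1}\times H^s)\cap C^1([0,T^*);H^{s-1}\times H^{s-2}),
\]
and it depends continuously on the data. If $T^*<\infty$, then at least one of the following conditions fails:
\begin{enumerate}
\item[(i)] $\rho([0,T^*)\times\R^2)$ is contained in a compact subset of $(0,\infty)$;
\item[(ii)] $\sup_{t<T^*}\|\rho(t)\|_{C^\alpha}<\infty$ for some $\alpha\in(0,1)$;
\item[(iii)] $\int_0^{T^*}\left(\|\Delta\rho\|_{L^\infty}+\|\dv u\|_{L^\infty}+\|\curl u\|_{L^\infty}\right)dt<\infty$.
\end{enumerate}
\end{lem}

\begin{cor}\label{C_cont}
If $T^*<\infty$, then $\sup_{t<T^*}\left\{\cA(t)+\|1/\rho(t)\|_{L^\infty}\right\}=\infty$.
\end{cor}

\begin{proof}
Otherwise (i) and (ii) hold by \eqref{sob}. Condition (iii) follows from Lemma \ref{L_S1}, \eqref{sob} and the identity $\dv u=-(\partial_t\rho+u\cdot\nabla\rho)/\rho$.
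\end{proof}

In particular $T^*$ does not depend on $s$, so data belonging to every $H^k$ give smooth solutions.

For uniqueness we combine the extended system of \cite{BDD07} with the argument of Yudovich \cite{Yud63}.

\begin{lem}\label{L_uni}
Two strong solutions with the same initial data coincide.
\end{lem}

\begin{proof}
The constants in this proof depend on the two solutions $(\rho,u)$ and $(\tilde\rho,\tilde u)$. Put $a=\sqrt{\rho K}$, $w=a\nabla\rho/\rho$ and $U=u+iw$. Since $K\Delta\rho+\frac12K'|\nabla\rho|^2=a\dv w+\frac12|w|^2$, the system \eqref{EK1} implies
\[
\partial_tU_j+u\cdot\nabla U_j+iw\cdot\partial_jU+i\partial_j(a\dv U)+\partial_jg=0\qquad(j=1,2).
\]
Uniformly in time, $U$ is bounded in $H^1\cap L^\infty$ and $\dv U$ is bounded in $H^1$. Define $\tilde a$, $\tilde w$, $\tilde U$ in the same way, and set $W=U-\tilde U$ and $\varrho=\rho-\tilde\rho$. Then $|\nabla\varrho|\lesssim|W|+|\varrho|$, and
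\begin{gather*}
\partial_tW_j+u\cdot\nabla W_j+iw\cdot\partial_jW+i\partial_j(a\dv W)=F_j,\\
|F|\lesssim(1+|\nabla\tilde U|)(|W|+|\varrho|)+|\varrho||\nabla\dv\tilde U|.
\end{gather*}
We multiply by $\rho\overline{W_j}$, integrate, and take the real part. Because $a\nabla\rho=\rho w$, the two terms with the factor $i$ contribute
\[
-\int\rho w_k\Im\left(\overline{W_j}\,\partial_jW_k-\overline{W_k}\,\partial_jW_j\right)dx=\int\partial_j(\rho w_k)\Im(\overline{W_j}W_k)\,dx.
\]
This vanishes, since $\rho w$ is a gradient and $\Im(\overline{W_j}W_k)$ is antisymmetric.

Let $Y=\int(\rho|W|^2+\varrho^2)\,dx$, so that $\|\varrho\|_{H^1}^2\lesssim Y$. The continuity equations give $\frac d{dt}\|\varrho\|_{L^2}^2=2\int\nabla\varrho\cdot(\rho u-\tilde\rho\tilde u)\,dx\lesssim Y$. Hence
\[
Y'\lesssim Y+\int|\nabla\tilde U|(|W|^2+\varrho^2)\,dx+\|\varrho\|_{L^\infty}Y^{\frac12}.
\]
For $2\le p<\infty$ we have $\|\nabla\tilde U\|_{L^p}\lesssim p$, because $\nabla\QQ\tilde u$ and $\nabla\tilde w$ are bounded in $H^1$ and $\curl\tilde u$ is bounded in $L^2\cap L^\infty$. As $W$ and $\varrho$ are bounded, the integral is $O(pY^{1-1/p})$. When $0<Y\le e^{-2}$, we choose $p=|\log Y|$ and apply Lemma \ref{L_BG} to $\varrho$ with $R=1/Y$. This gives $Y'\lesssim Y|\log Y|$. Since $Y(0)=0$, Osgood's lemma shows that $Y\equiv0$.
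\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first treat smooth data and then pass to the limit.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{scale}, we may assume that $c=\kappa=1$, $\cA(0)\le\varepsilon$ and $T=\delta\varepsilon^{-2}|\log\varepsilon|^{-3}$. Suppose first that $(\rho_0-1,u_0)$ belongs to every $H^k$. Put $\eta=4\sqrt{C_1}\,\varepsilon$, with $C_1$ from Lemma \ref{L_E1}. If $\delta\le1$ and $\varepsilon_0$ is small, then $\eta\le\min\{\eta_0,\eta_1\}$ and $T\le\eta^{-2}$.

Let $t\le T$, $t<T^*$, be such that
\begin{equation}\label{boot}
\sup_{[0,t]}\cA\le\eta,\qquad\cB(t)\le1.
\end{equation}
Lemma \ref{L_S2} gives $\cB(t)\le C(\sqrt\delta+\varepsilon_0)$. Then \eqref{E1} yields
\[
\sup_{[0,t]}\cA^2\le C_1\varepsilon^2+C\eta^2\{\cB(t)+\eta^2T\}\le\left\{\frac1{16}+C(\sqrt\delta+\varepsilon_0)\right\}\eta^2.
\]
For small $\delta$ and $\varepsilon_0$, both bounds in \eqref{boot} improve by a factor $2$. By continuity, \eqref{boot} holds for all $t\le T$ with $t<T^*$. Moreover $\rho\ge\frac12$ there, so Corollary \ref{C_cont} shows that $T^*>T$.

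For general data, we convolve $(\rho_0,u_0)$ with a standard mollifier, which does not increase any of the norms in \eqref{scale}. The resulting smooth solutions exist on $[0,T]$, with $\rho\ge\frac12$ and a common bound on $\cA$. By \eqref{EK1}, they are uniformly Lipschitz in time with values in $H^1\times L^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^2_{\mathrm{loc}}\times L^2_{\mathrm{loc}})$. This suffices to pass to the limit in \eqref{consform}, and the limit inherits the uniform bounds. It is therefore a strong solution, and it is unique by Lemma \ref{L_uni}.

Finally, let $(\rho_0-1,u_0)\in H^{s+1}\times H^s$ with $s>2$. By Lemma \ref{L_uni}, the solution of Lemma \ref{L_loc} agrees with the strong solution as long as both exist. Corollary \ref{C_cont} then gives $T^*>T$.
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

Both theorems rest on the following polynomial bound.

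\begin{lem}\label{L_poly}
Let $K=1/\rho$. There is an absolute constant $C$ such that every classical solution obeying \eqref{HM} on $[0,T]$ satisfies
\begin{equation}\label{poly}
\sup_{[0,T]}\cA\le CM^C\left\{\cA(0)+(1+T)^{10}\right\}.
\end{equation}
\end{lem}

\begin{proof}
For a smooth solution put $A_*=\sup_{[0,T]}A$. Lemmas \ref{L_E2} and \ref{L_S3} give
\[
A_*^2\lessapprox A(0)^2+(1+T)A_*^{\frac74+\frac3{20}}=A(0)^2+(1+T)A_*^{\frac{19}{10}},
\]
and \eqref{poly} follows from Young's inequality. By Lemma \ref{L_loc}, a classical solution is a limit in $C([0,T];H^{s+1}\times H^s)$ of smooth solutions. These eventually obey \eqref{HM} with $2M$ in place of $M$, so the estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{scale}, we may assume that $c=\kappa=1$ and
\[
\|u_0\|_{L^2}+\|\rho_0-1\|_{H^1}\le\varepsilon,\qquad\cA(0)\le T=\exp(\delta\varepsilon^{-2}).
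\]
Fix $\gamma\in(0,\frac12]$ such that $g'\ge\frac12$ on $[1-\gamma,1+\gamma]$. We shall choose $\delta$ small, and then $\varepsilon_0$ so small that $T\ge\delta^{-1/2}\ge2$. Lemma \ref{L_BG} with $R=T^2$ gives
\[
\|\rho_0-1\|_{L^\infty}\lesssim\varepsilon\sqrt{\log T}+T^{-1}\lesssim\sqrt\delta.
\]
Thus $\|\rho_0-1\|_{L^\infty}\le\gamma/2$ for small $\delta$.

Suppose that $(\rho_0-1,u_0)$ belongs to every $H^k$. Let $t\le T$, $t<T^*$, be such that $\|\rho-1\|_{L^\infty}\le\gamma$ on $[0,t]$. On this interval $G(\rho)\sim(\rho-1)^2$, so the conservation laws \eqref{cons} give
\[
\|u\|_{L^2}+\|\rho-1\|_{H^1}\lesssim\varepsilon,\qquad\|\omega\|_{L^2}+\|\omega\|_{L^\infty}\lesssim T.
\]
Hence \eqref{HM} holds on $[0,t]$ with $M=CT$. By Lemma \ref{L_poly},
\begin{equation}\label{AT}
\sup_{[0,t]}\cA\le T^{C_2},
\end{equation}
where $C_2=C_2(P)$ is independent of $\delta$ and $\varepsilon$. Lemma \ref{L_BG} with $R=T^{C_2+1}$ now gives
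\[
\sup_{[0,t]}\|\rho-1\|_{L^\infty}\lesssim\varepsilon\sqrt{\log T}+T^{-1}\lesssim\sqrt\delta.
\]
We fix $\delta$ so that the left-hand side is at most $\gamma/2$. By continuity, the bounds $\|\rho-1\|_{L^\infty}\le\gamma$ and \eqref{AT} persist for all $t\le T$ with $t<T^*$. Corollary \ref{C_cont} shows that $T^*>T$.

The passage to general data, the uniqueness and the persistence of regularity follow from the last two paragraphs of the proof of Theorem \ref{T1}, which apply without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Again let $c=\kappa=1$. Suppose that $T^*<\infty$ and that $\rho$ has a positive lower bound on $[0,T^*)\times\R^2$. The constants below may depend on this bound, on $T^*$ and on the data.

Since $P'\ge0$, the function $G$ is convex, with $G(1)=G'(1)=0$ and $G''(1)=1$. Hence $G(\rho)\gtrsim(r-1)^2$, where $r=\sqrt\rho$. As $\frac12K|\nabla\rho|^2=2|\nabla r|^2$, conservation of energy gives
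\[
\|u\|_{L^2}+\|r-1\|_{H^1}\le C\qquad(0\le t<T^*).
\]
For $T<T^*$ put $R_T=2+\sup_{[0,T]}\|r\|_{L^\infty}$. By \eqref{cons} and the growth assumption on $P$, condition \eqref{HM} holds on $[0,T]$ with $M=CR_T^C$. Lemma \ref{L_poly} therefore gives
\[
\sup_{[0,T]}\left(\cA+\|r-1\|_{H^2}\right)\le R_T^{C_3},
\]
with $C_3\ge1$ independent of $T$. Applying Lemma \ref{L_BG} to $r-1$ with $R=R_T^{C_3}$, we obtain
\[
R_T\le C\sqrt{\log R_T}.
\]
Thus $R_T$ stays bounded as $T\uparrow T^*$, and so does $\cA$. This contradicts Corollary \ref{C_cont}.
\end{proof}

\end{document}
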